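\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\Zpb}{\overline{\Z}_p}
\newcommand{\co}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\hecke}{\mathfrak h}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{BigTheorem}{Theorem}
\newtheorem{BigCor}[BigTheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Hyp}{Hypothesis (S)}
\theoremstyle{remark}
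\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ques}[Thm]{Question}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\theBigTheorem}{\Alph{BigTheorem}}

\begin{document}

\title{A converse to Hida's control theorem in weight two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard's big Heegner points interpolate Heegner points on those factors of the Jacobians of level $Np^s$ which belong to a Hida family. We show that, up to twist, the tower contains no other family of factors whose Hecke eigenvalues are Iwasawa functions of the nebentype. More precisely, a system of eigenvalues over a finite extension of the Iwasawa algebra, with generic slopes between zero and one, is a Hida family or a twist of one as soon as more than half of its weight two specializations are newforms. The proof turns the system into a function on the $p$-divisible group of the universal elliptic curve, bounds its denominators, and differentiates it.
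\end{abstract}

\maketitle

\section{Introduction}

Let $p\ge 5$ be a prime, $N$ a positive integer prime to $p$, and $\chi$ a Dirichlet character modulo $N$. Let $\co$ be the ring of integers of a finite extension $F/\Q_p$ containing the values of $\chi$, let $\varpi$ be a uniformizer, and normalize the valuation $v$ on $\Qpb$ by $v(p)=1$. Put $\Gamma=1+p\Z_p$, $\gamma=1+p$, and $\Lambda=\co[[\Gamma]]$. With $\omega$ the Teichm\"uller character and $j$ a fixed integer, define
$$
\kappa:\Z_p^\times\to\Lambda^\times,\qquad \kappa(z)=\omega^j(z)\,[z/\omega(z)].
$$
Let $R$ be the integral closure of $\Lambda$ in an extension $\cK$ of degree $d<\infty$ of its fraction field.

A \emph{point} is an $\co$-algebra map $x:R\to\Qpb$, written $a\mapsto a(x)$. It is \emph{arithmetic of weight $k\ge2$} if $x(\kappa(z))=\psi_x(z)z^{k-2}$ for a finite order character $\psi_x$. Its \emph{level} is then the least $s\ge1$ such that $\psi_x$ is trivial on $1+p^s\Z_p$.

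By a \emph{system} we mean elements $A_m\in R$, indexed by the positive integers prime to $p$ and with $A_1=1$, together with an element $\alpha\in\cK^\times$. We set $A_{p^im}=\alpha^iA_m$, and at any point $x$ where $\alpha$ is regular we form
$$
g_x=\sum_{m>0}A_m(x)\,q^m .
$$
A weight two point of level $s\ge2$ is \emph{modular} if $\alpha$ is regular at $x$ and $g_x$ is a newform in $S_2(Np^s,\chi\psi_x)$. There are at most $d\phi(p^{s-1})$ weight two points of level $s$, and we measure the modular ones by
$$
\delta_s=\frac{\#\{\text{modular points of level }s\}}{d\,\phi(p^{s-1})},
\qquad
\delta=\limsup_{n\to\infty}\frac1n\sum_{s=2}^n\delta_s .
$$

Let $\hecke^\ord$ be Hida's ordinary cuspidal Hecke algebra of tame level $\Gamma_1(N)$. Call the system \emph{ordinary} if $\alpha\in R^\times$ and there is a homomorphism $\hecke^\ord\to R$ with $T_m\mapsto A_m$ for all $m$, under which the diamond operators act through $\chi$ and $\kappa$. By Hida's control theorem \cite{Hida}, every arithmetic specialization of an ordinary system is classical. A second supply of weight two forms comes from twisting. The \emph{twin} of a system is given by
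$$
A_m^*=\kappa(m)^{-1}A_m\quad(p\nmid m),\qquad \alpha^*=\chi(p)p/\alpha,\qquad \kappa^*=\kappa^{-1}.
$$
The last equation means that $j$ is replaced by $-j$ and that $\Gamma$ acts on $R$ through inversion. A system and its twin have the same modular points by \cite[Theorem 3.2]{AL}.

Finally, define the \emph{mean slope} $\mu$ by requiring $d\mu$ to be the valuation of $\Nm(\alpha)\in\mathrm{Frac}(\Lambda)$ at the prime $\varpi\Lambda$, normalized so that $p$ has valuation one. The twin has mean slope $1-\mu$.

\begin{Hyp}
Both $\alpha$ and $p/\alpha$ are integral at every height one prime of $R$ containing $p$.
\end{Hyp}

\begin{BigTheorem}\label{main}
Assume Hypothesis (S).
\begin{enumerate}
\item If $\delta>\mu$ then the system is ordinary.
\item If $\delta>1/2$ then either the system or its twin is ordinary.
\end{enumerate}
\end{BigTheorem}

Hypothesis (S) holds automatically if $\delta_s=1$ for infinitely many $s$ (Lemma \ref{automatic}). This gives the converse of the title.

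\begin{BigCor}\label{converse}
If all but finitely many weight two points are modular, then either the system or its twin is ordinary.
\end{BigCor}

No condition is placed on the residual Galois representation, and the forms $g_x$ are not assumed to vary in an overconvergent family.

The question comes from the work of Howard \cite{How}. His big Heegner points are built from weight two objects alone, namely Heegner points on the Jacobians of level $Np^s$, and they live over a branch of $\hecke^\ord$. The full Hecke algebra of this tower is much larger than $\hecke^\ord$, so one might look for other branches along which the non-ordinary factors of the Jacobians vary. Corollary \ref{converse} says that there are none in the sense above.

The difficulty is that the weight two points form a discrete subset of the rigid space attached to $R$, so the usual arguments by analytic continuation from an accumulation point do not apply. We replace them by an estimate of denominators. In \S\ref{S:functions} we attach to a $U_p$-eigenform a function on the $p$-power torsion of the universal elliptic curve. A Hecke relation shows that, in a family, the denominators of this function on the $p^n$-torsion are essentially $\alpha^n$. A function on the $p^n$-torsion can be differentiated modulo $p^n$, and its derivatives are modular forms of higher weight. When $\delta>\mu$ the precision exceeds the denominators, and we obtain classical specializations in every weight (\S\ref{ss:vertical}--\ref{ss:proof}). In \S\ref{ss:bounded} the supersingular locus is used to remove the denominators altogether. Theorem \ref{main} is deduced in \S\ref{ss:end}.

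Several of these ideas have earlier sources. Viewing a family as a function on a formal group is modelled on Katz's treatment of Eisenstein series \cite{Katz}. The comparison of growth with precision is that of Amice--V\'elu and Vi\v{s}ik \cite{AV,Visik}. The use of a Hecke relation to move between components of the ordinary locus is in the spirit of Buzzard and Kassaei \cite{BuzAC,Kas}.

The closest earlier results concern families whose classical points accumulate. Conti \cite{Conti} classifies such families in infinite slope. Coleman and Mazur \cite{CM} asked whether a non-ordinary component of the eigencurve can have finite degree over weight space. By Hattori--Newton \cite{HN} and an argument of Chenevier, the answer is no whenever the halo conjecture holds. That conjecture was proved by Liu--Wan--Xiao \cite{LWX} for definite quaternion algebras and by Diao--Yao \cite{DY} for $\mathrm{GL}_2$. We use \cite{HN}, but Theorem \ref{bounded} takes the place of the halo.

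The scope of the result is more modest than that of \cite{How}. We prove no new nonvanishing theorem for Heegner points, and we prove neither the main conjecture nor the horizontal nonvanishing conjecture stated there.

Throughout, modular forms have coefficients in $\Qpb$.

\section{Functions on the universal $p$-divisible group}\label{S:functions}

Fix a multiple $M\ge5$ of $N$ which is prime to $p$. Let $Y$ be the affine curve over $\Z_p$ classifying pairs $(E,\iota)$, where $E$ is an elliptic curve and $\iota:\mu_M\hookrightarrow E$. Let $X$ be its smooth compactification, $\cE\to Y$ the universal curve, and $\uom$ the usual line bundle on $X$. The fibers of $X\to\mathrm{Spec}(\Z_p)$ are geometrically irreducible. The cusp $\infty$ is given by $\Tate(q)$ with the inclusion of $\mu_M$.

\subsection{Integrality and differentiation}

Let $\cB_n$ be the pushforward to $Y$ of the structure sheaf of $\cE[p^n]$. It is a vector bundle of rank $p^{2n}$. Near a cusp of width $w$, after an unramified extension $W/\Z_p$, the curve $\cE$ is $\Tate(q)$ over $W((q^{1/w}))$ and $\cB_n$ becomes
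$$
\prod_{0\le a<p^n}W((q^{1/w}))[u]/(u^{p^n}-q^a).
$$
Substituting $u=q^{a/p^n}t$ with $t^{p^n}=1$, we write the $a$-th component of a section as
$$
\sum_{0\le l<p^n}f_{a,l}\,t^l,\qquad f_{a,l}\in q^{al/p^n}W((q^{1/w})).
$$
Extend $\cB_n$ to a vector bundle on $X$ by requiring that only positive powers of $q$ occur in the $f_{a,l}$. Sorting torsion points by their exact order gives
$$
H^0(X,\cB_n\otimes\uom^k)\otimes\Qpb=\bigoplus_{s=0}^nS_k(\Gamma_1(Mp^s)).
$$
An element of this space is determined by its values at $(\Tate(q),\iota,t)$ for $t\in\mu_{p^n}$. We call it \emph{integral} if it lies in $H^0(X,\cB_n\otimes\uom^k)\otimes\Zpb$.

\begin{Lem}\label{sturm}
An element of $H^0(X,\cB_n\otimes\uom^k)\otimes\Qpb$ is integral if and only if its series $f_{a,l}$ at the cusp $\infty$ have coefficients in $\Zpb$. It suffices to check the coefficients of $q^e$ with $e\le kM^2p^{3n}/12$.
\end{Lem}

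\begin{proof}
On the irreducible special fiber of $X$, a section of a vector bundle vanishes as soon as its expansion at one point vanishes. This gives the first claim. By Fourier inversion in $t$, each $f_{a,l}$ is a linear combination of values at the torsion points $q^{a/p^n}t$. It is therefore the expansion of a weight $k$ form on $\Gamma_1(M)\cap\Gamma(p^n)$, a group of index at most $M^2p^{3n}$. The second claim now follows from Sturm's theorem \cite{Sturm}.
\end{proof}

The module of relative differentials of $\cE[p^n]$ over $Y$ is $\cB_n\otimes\uom/p^n$. The relative exterior derivative is $\co_Y$-linear, and so defines maps
$$
\partial:(\cB_n\otimes\uom^k)/p^n\to(\cB_n\otimes\uom^{k+1})/p^n .
$$
At each cusp $\partial=t\,d/dt$ multiplies $f_{a,l}$ by $l$, so $\partial$ extends over $X$. For $s\le n$, the restriction map $\cB_n\to\cB_s$ also extends over $X$.

\begin{Lem}\label{lift}
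Fix $s$ and $k$. There is an integer $c\ge0$ such that, for every $n$, the cokernel of
$$
H^0(X,\cB_s\otimes\uom^k)\otimes\Zpb\to H^0\big(X,(\cB_s\otimes\uom^k)/p^n\big)\otimes\Zpb
$$
is killed by $p^c$.
\end{Lem}

\begin{proof}
The cokernel is $H^1(X,\cB_s\otimes\uom^k)[p^n]\otimes\Zpb$, and this $H^1$ is finitely generated over $\Z_p$.
\end{proof}

\subsection{The function attached to an eigenform}\label{ss:eigen}

In this subsection $g=\sum a_mq^m$ is any element of $S_k(Mp^s,\chi\psi)$ with $U_pg=\alpha g$. Here $\alpha\in\Qpb^\times$, and $\psi$ has conductor $p^s$ with $s\ge2$. Put $\beta=\chi(p)p^{k-1}/\alpha$.

Let $dz$ be the Haar measure of mass one on $\Z_p^\times$, and for $t\in\mu_{p^\infty}$ set
$$
c_\psi(t)=\int_{\Z_p^\times}t^z\psi^{-1}(z)\,dz .
$$
This Gauss sum vanishes unless $t$ has order $p^s$. It satisfies $c_\psi(t^a)=\psi(a)c_\psi(t)$ for $a\in\Z_p^\times$.

\begin{Def}
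Let $G(E,\iota,P)$ be the weight $k$ cusp form, defined for points $P$ of arbitrary $p$-power order, such that
\begin{equation}\label{defG}
G(\Tate(q),\iota,t)=\sum_{i\ge0}\beta^i\,c_\psi(t^{p^i})\,g(q^{p^i})\qquad(t\in\mu_{p^\infty}).
\end{equation}
\end{Def}

If $t$ has order $p^{s+i}$, only the $i$-th term survives, and $g(q^{p^i})$ has level $Mp^{s+i}$ and character $\chi\psi$. Replacing $t$ by $t^a$ multiplies both sides of (\ref{defG}) by $\psi(a)$. Thus $G$ is well defined, and
\begin{equation}\label{diamond}
G(E,a'\iota,aP)=\chi(a')\psi(a)\,G(E,\iota,P).
\end{equation}

For $b\ge0$ put $G^{(b)}(Q,t)=G(\Tate(Q^{p^b}),\iota,Qt)$. In particular $G^{(0)}$ is the series (\ref{defG}).

\begin{Prop}\label{expansion}
For every $b\ge0$,
$$
G^{(b)}(Q,t)=\alpha^{-b}\sum_{i\ge0}\sum_{m>0}\beta^ia_m\,Q^{p^im}\int_{z\equiv m\ (p^b)}t^{p^iz}\psi^{-1}(z)\,dz .
$$
\end{Prop}

\begin{proof}
For a power series $H(Q,t)$ in $Q$ whose coefficients are functions on $\mu_{p^\infty}$, define
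$$
(\Phi H)(Q,t)=H(Q^p,t^p),\qquad
(\Pi_bH)(Q,t)=p^{-b}\sum_{\eta\in\mu_{p^b}}H(\eta Q,\eta^{-1}t).
$$
The operator $\Pi_b$ keeps the monomials $Q^mt^z$ with $m\equiv z\pmod{p^b}$ and kills the others. For $b\ge1$ we have $\Pi_b\Phi=\Phi\Pi_{b-1}$ and $\Pi_b\Pi_{b-1}=\Pi_b$.

Put $H_b=\Pi_b\big(c_\psi(t)g(Q)\big)$. Since $1-\beta\Phi$ is invertible on series without constant term, the proposition is equivalent to
\begin{equation}\label{induct}
(1-\beta\Phi)G^{(b)}=\alpha^{-b}H_b .
\end{equation}
For $b=0$ this is the definition of $G$.

Define $T_p$ by
$$
(T_pG)(E,\iota,P)=\frac1p\sum_{\pi:E\to E'}\pi^*G(E',\pi\iota,\pi P),
$$
where $\pi$ runs over the $p+1$ isogenies of degree $p$. At $(\Tate(q),\iota,t)$ its value is $UG^{(0)}+\chi(p)p^{k-1}\Phi G^{(0)}$, where $U$ is the usual operator in the variable $q$. From (\ref{defG}) and $Ug=\alpha g$ we get
$$
UG^{(0)}(q,t)=\alpha\,(1-\beta\Phi)G^{(0)}(q,t)+\beta\,G^{(0)}(q,t^p).
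$$
Since $\alpha\beta=\chi(p)p^{k-1}$, the two sides of
\begin{equation}\label{hecke}
(T_pG)(E,\iota,P)=\alpha\,G(E,\iota,P)+\beta\,G(E,\iota,pP)
\end{equation}
agree at every $(\Tate(q),\iota,t)$. Hence they agree everywhere.

Now let $b\ge1$ and evaluate (\ref{hecke}) at $(\Tate(Q^{p^b}),\iota,Qt)$. The quotient by $\mu_p$ contributes $\alpha\beta\,\Phi G^{(b)}$ to the left side. The other quotients are the curves $\Tate((\eta Q)^{p^{b-1}})$ with the points $(\eta Q)(\eta^{-1}t)$, for $\eta\in\mu_{p^b}/\mu_{p^{b-1}}$. Together they contribute $\Pi_bG^{(b-1)}$. The right side is $\alpha G^{(b)}+\beta\Phi G^{(b-1)}$. Therefore
$$
\alpha(1-\beta\Phi)G^{(b)}=\Pi_bG^{(b-1)}-\beta\Phi G^{(b-1)} .
$$
Directly from its definition, $G^{(b-1)}$ is fixed by $\Pi_{b-1}$. So the right side equals $\Pi_b(1-\beta\Phi)G^{(b-1)}$, which is $\alpha^{1-b}H_b$ by induction. This proves (\ref{induct}).
\end{proof}

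\subsection{Summation over a system}\label{ss:sum}

Return to a system $(A_m,\alpha)$. The ring $R$ is normal of dimension two, hence free over $\Lambda$. Write $e_x$ for the multiplicity of a point $x$ in its fiber over $\Lambda$.

Identify $\Lambda$ with the $\omega^j$-component of $\co[[\Z_p^\times]]$. For $a\in R[1/p]$, let $\nu_a$ be the measure on $\Z_p^\times$ corresponding to $\Tr_{R/\Lambda}(a)$. It is $\co$-valued if and only if $\Tr_{R/\Lambda}(a)\in\Lambda$. For every continuous character $\xi$ of $\Z_p^\times$,
\begin{equation}\label{moments}
\int\xi\,d\nu_a=\sum_{x\circ\kappa=\xi}e_x\,a(x).
\end{equation}

Fix $k\ge2$ and $n\ge2$, and put $\beta=\chi(p)p^{k-1}/\alpha\in\cK$. Let $\cX$ be a set of points of weight $k$ with levels $s$ in the range $2\le s\le n$. Assume that for each $x\in\cX$ the element $\alpha$ is regular and nonzero at $x$, and that $g_x\in S_k(Mp^s,\chi\psi_x)$. Let $I\subset R$ be the ideal of elements vanishing at all weight $k$ points of level at most $n$ which are \emph{not} in $\cX$.

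Let $G_x$ be the function attached to $g_x$ in \S\ref{ss:eigen}. For $r\in R$ define
$$
F_r=\sum_{x\in\cX}e_x\,r(x)\,G_x\ \in\ H^0(X,\cB_n\otimes\uom^k)\otimes\Qpb .
$$
The constructions $\nu_a$ and $F_r$, and the next lemma, extend linearly to $R\otimes_\co\Zpb$.

\begin{Lem}\label{coefficients}
Let $0\le b\le n$ and $e>0$. Suppose that $r\alpha^{-b}\beta^iA_m\in I[1/p]$ whenever $p^im=e$. Then for $t\in\mu_{p^n}$ the coefficient of $Q^e$ in $F_r^{(b)}(Q,t)$ is
$$
\sum_{p^im=e}\ \int_{z\equiv m\ (p^b)}t^{p^iz}\,z^{k-2}\,d\nu_{r\alpha^{-b}\beta^iA_m}(z).
$$
\end{Lem}

\begin{proof}
Let $\varphi$ be a function on $(\Z/p^n\Z)^\times$ and let $a\in I[1/p]$. Expanding $\varphi$ in characters and using (\ref{moments}) gives
$$
\int\varphi(z)z^{k-2}\,d\nu_a=\sum_{x\in\cX}e_x\,a(x)\int\varphi(z)\psi_x^{-1}(z)\,dz,
$$
because $a$ vanishes at the remaining points of weight $k$ and level at most $n$. Now apply Proposition \ref{expansion}.
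\end{proof}

\begin{Rem}\label{components}
The series $F_r^{(b)}$ for varying $r$ account for all components at the cusp $\infty$. Indeed, a torsion point $q^{a/p^n}t$ is of the form $(Qt')^{a'}$ with $Q=q^{1/p^b}$, $b\le n$, $t'\in\mu_{p^n}$, and $a'$ prime to $p$. By (\ref{diamond}), the value of $F_r$ there is $F_{r'}^{(b)}(Q,t')$, where $r'=r\,\kappa(a')\,a'^{\,2-k}$ is a unit multiple of $r$.
\end{Rem}

\section{Rigidity}

\subsection{The vertical classicality theorem}\label{ss:vertical}

\begin{Thm}\label{vertical}
Assume Hypothesis (S) and $\delta>\mu$. There is an integer $s\ge2$ with the following property. For every $k\ge3$ there is a point $y$ of weight $k$ and level $s$, at which $\alpha$ is regular, such that
$$
v(\alpha(y))<1\qquad\text{and}\qquad g_y\in S_k(Np^s,\chi\psi_y).
$$
\end{Thm}

We first choose the points $y$. Put $\epsilon=(\delta-\mu)/3$ and $\beta=\chi(p)p/\alpha$. By Hypothesis (S) there is an element $D\in\Lambda$, not divisible by $\varpi$, with $D\alpha\in R$ and $D\beta\in R$.

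Let $\zeta_0$ be a root of unity of order $p^{s-1}$, and define $w_k:\Lambda\to\Qpb$ by $[\gamma]\mapsto\zeta_0\gamma^{k-2}$. The points above $w_k$ have weight $k$ and level $s$. The valuation of $\zeta_0\gamma^{k-2}-1$ is $1/\phi(p^{s-1})$, which is independent of $k$ and tends to zero as $s$ grows. By Weierstrass preparation we may therefore fix $s$ so large that, for all $k$, there are $d$ distinct points above $w_k$, we have $D(w_k)\ne0$, and
\begin{equation}\label{slopes}
\frac1d\sum_{y\mid w_k}\big(v(\alpha(y))+6\,v(D(y))\big)\le\mu+\epsilon .
\end{equation}
Here we have used that $\sum_{y\mid w_k}v(\alpha(y))$ is the valuation of $\Nm(\alpha)$ at $w_k$.

Let $\cX_n$ be the set of modular points of level at most $n$. Let $I_n\subset R$ be the ideal of elements vanishing at all other weight two points of level at most $n$.

\begin{Lem}\label{multiplier}
For each $k\ge3$ there is a point $y$ above $w_k$ such that, for infinitely many $n$, some $h_n\in I_n$ satisfies
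$$
v(h_n(y))+n\,v(\alpha(y))+6n\,v(D(y))\le(1-\epsilon)n .
$$
\end{Lem}

\begin{proof}
The set $\cX_n$ is stable under $\mathrm{Gal}(\Qpb/F)$. Hence $R/I_n$ is a reduced finite flat $\co$-algebra whose points are exactly the weight two points of level at most $n$ outside $\cX_n$.

Let $\co'$ be a finite extension of $\co$ containing the values of all $y\mid w_k$, and normalize lengths of $\co'$-modules so that $\co'/p$ has length one. Put $\theta=[\gamma]-\zeta_0\gamma^{k-2}$. It vanishes at no weight two point. At a weight two point of level $s'>s$ it has valuation $1/\phi(p^{s'-1})$. Computing the determinant of multiplication by $\theta$, we find
$$
\mathrm{length}\big((R\otimes\co')/(I_n,\theta)\big)\le d\sum_{s'=2}^n(1-\delta_{s'})+O(1).
$$
The evaluation map $R\otimes\co'\to\prod_{y\mid w_k}\co'$ kills $\theta$ and has finite cokernel. Hence $\sum_{y\mid w_k}\min_{h\in I_n}v(h(y))$ is bounded by the same quantity, with a new $O(1)$ that is still independent of $n$. For infinitely many $n$ this bound is at most $dn(1-\delta+\epsilon)$.

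Combine this with (\ref{slopes}). For these $n$, the average over $y$ of the least possible value of the left side in the lemma is at most
$$
n(1-\delta+\mu+2\epsilon)=(1-\epsilon)n.
$$
One of the $d$ points satisfies this bound infinitely often.
\end{proof}

\subsection{Proof of Theorem \ref{vertical}}\label{ss:proof}

Fix $k\ge3$, and let $y$ and $h_n$ be as in Lemma \ref{multiplier}. That lemma already shows that $v(\alpha(y))<1$. Choose $r_0\in R\otimes_\co\Zpb$ which is nonzero at $y$ and vanishes at the other points above $w_k$. For $n$ in the infinite set given by the lemma, put
$$
r_n=r_0\,h_n\,(D\alpha)^nD^{5n}.
$$
Then
\begin{equation}\label{cost}
v(r_n(y))\le(1-\epsilon)n+O(1).
\end{equation}
Apply the construction of \S\ref{ss:sum} \emph{in weight two}, with $\cX=\cX_n$, and write $F_n=F_{r_n}$.

\begin{Lem}\label{integral}
For $n$ large, $F_n$ is integral.
\end{Lem}

\begin{proof}
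Suppose that $0\le b\le n$ and that $e=p^im$ satisfies $v(e)\le5n$. Write $m=p^{i'}m'$ with $p\nmid m'$. Then
$$
r_n\alpha^{-b}\beta^iA_m=r_0h_nA_{m'}\cdot D^{6n}\alpha^{n-b+i'}\beta^i .
$$
Since $n-b+i'+i\le6n$, this element lies in $I_n\otimes\Zpb$. By Lemma \ref{coefficients}, the coefficient of $Q^e$ in $F_n^{(b)}$ is a sum of integrals of $t^{p^iz}$ against $\Zpb$-valued measures. It therefore lies in $\Zpb[t]/(t^{p^n}-1)$. By Remark \ref{components} the same holds on every component at $\infty$.

Lemma \ref{sturm} only requires us to check exponents of $Q$ up to $M^2p^{4n}$. For large $n$ these are at most $p^{5n}$, so they have all been checked.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vertical}]
By Lemma \ref{integral}, for large $n$ we may form $\partial^{k-2}F_n$ modulo $p^n$ and restrict it to the $p^s$-torsion. By Lemma \ref{lift} there are a constant $c$, independent of $n$, and sections
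$$
F_n'\in H^0(X,\cB_s\otimes\uom^k)\otimes\Zpb,\qquad F_n'\equiv p^c\,\partial^{k-2}F_n\pmod{p^n}.
$$
Write $\psi=\psi_y$. Restrict $F_n'$ to points of exact order $p^s$ and put
$$
f_n=\sum_{a\in(\Z/Mp^s\Z)^\times}(\chi\psi)^{-1}(a)\,\langle a\rangle F_n'\ \in\ S_k(Mp^s,\chi\psi).
$$

We compute the expansion of $f_n$ at $(\Tate(q),\iota,\zeta)$, where $\zeta$ has order $p^s$. Let $v(e)\le5n$. The measures that occur in Lemma \ref{coefficients} are $\Zpb$-valued, so the coefficient of $q^e$ in $(\partial^{k-2}F_n)(\Tate(q),\iota,t)$ is
$$
\sum_{p^im=e}\int(p^iz)^{k-2}\,t^{p^iz}\,d\nu_{r_n\beta^iA_m}(z)\pmod{p^n}.
$$
As $\psi$ is primitive modulo $p^s$, the sum
$$
\sum_{a\in(\Z/p^s\Z)^\times}\psi^{-1}(a)\zeta^{ap^iz}
$$
vanishes for $i>0$. For $i=0$ it equals $\tau\psi(z)$, where $\tau$ is a nonzero Gauss sum. By (\ref{diamond}), the tame diamond operators act on $F_n$ through $\chi$. Using (\ref{moments}) and the choice of $r_0$, we obtain
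$$
a_e(f_n)\equiv p^c\phi(M)\tau\int\psi(z)z^{k-2}\,d\nu_{r_nA_e}
=p^c\phi(M)\tau\,r_n(y)\,A_e(y)\pmod{p^n}.
$$

By (\ref{cost}), the forms $f_n/(p^c\phi(M)\tau\,r_n(y))$ converge to $g_y$ coefficient by coefficient. A finite dimensional subspace of $\C_p[[q]]$ is closed under such limits. Thus $g_y\in S_k(Mp^s,\chi\psi)$.

The point $y$ was chosen independently of $M$. Apply the conclusion to two values $M_1,M_2$ with greatest common divisor $N$. The groups $\Gamma_1(M_1p^s)$ and $\Gamma_1(M_2p^s)$ generate $\Gamma_1(Np^s)$, so $g_y$ has level $Np^s$.
\end{proof}

\subsection{Families of bounded slope}\label{ss:bounded}

\begin{Thm}\label{bounded}
Suppose that $\alpha$ lies in $R$ and divides a power of $p$ in $R$. Suppose also that $g_y\in S_k(Np^s,\chi\psi_y)$ for every arithmetic point $y$ of sufficiently large weight $k$ and arbitrary level $s$. Then $\alpha\in R^\times$.
\end{Thm}

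The proof needs a $q$-expansion principle along the zero section. Let $B$ be the coordinate ring of $\cE[p^n]$. Let $J\subset B$ be the ideal generated by $p$ and the ideal of the zero section, and let $\widehat B$ be the $J$-adic completion. Write $\Omega$ for the $p$-adic completion of $\Z_p((q))$.

\begin{Lem}\label{injective}
Evaluation at $(\Tate(q),\iota,\zeta_{p^s})$ for $0\le s\le n$ defines an injection
$$
\widehat B\to\prod_{s=0}^n\Omega[\zeta_{p^s}].
$$
\end{Lem}

\begin{proof}
Let $B_s$ be the quotient of $B$ classifying points of exact order $p^s$ in the sense of Drinfeld. It is regular, and finite flat over $Y$ \cite[Theorem 5.1.1]{KM}. The map $B\to\prod_sB_s$ is an isomorphism after inverting $p$. It is therefore injective, and it remains so after completion.

In characteristic $p$ the zero section is a Drinfeld point of exact order $p^s$. Hence $B_s/JB_s$ is the coordinate ring of $Y_{\F_p}$, a domain of dimension one. It follows that $\widehat B_s$ is regular with connected spectrum, hence a domain, and that $J\widehat B_s$ is a prime of height one.

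By the $q$-expansion principle on $Y_{\F_p}$, this prime is the preimage of the maximal ideal of $\Omega[\zeta_{p^s}]$. The kernel of $\widehat B_s\to\Omega[\zeta_{p^s}]$ is a prime contained in it and not containing $p$. So the kernel is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Say $\alpha\mid p^h$. Fix $k>2h+2$ so large that the hypothesis applies in all weights at least $k$. Then $\beta=\chi(p)p^{k-1}/\alpha$ lies in $R$.

Fix $n\ge2$ and apply \S\ref{ss:sum} in weight $k$, taking for $\cX$ all weight $k$ points of levels $2,\dots,n$. The ideal $\mathfrak a=([\gamma]-\gamma^{k-2})R$ is contained in $I$. For $r\in\mathfrak a$, Lemma \ref{coefficients} therefore applies to all $b$ and $e$. We will show that $F_r$ is integral.

By that lemma, $F_r^{(0)}$ is the restriction to $t\in\mu_{p^n}$ of
$$
\widehat F(q,t)=\sum_{i,m}q^{p^im}\int t^{p^iz}z^{k-2}\,d\nu_{r\beta^iA_m}\ \in\ \co[[q]][[t-1]].
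$$
For $l\ge0$, equation (\ref{moments}) gives
\begin{equation}\label{taylor}
\Big(t\frac d{dt}\Big)^l\widehat F\,\Big|_{t=1}=\sum_ye_y\,r(y)\sum_{i\ge0}\big(p^l\beta(y)\big)^i\,g_y(q^{p^i}),
\end{equation}
where $y$ runs over the points of weight $k+l$ with $\psi_y$ trivial.

Each such $g_y$ is a $U_p$-eigenform on $\Gamma_1(N)\cap\Gamma_0(p)$ of slope at most $h$. On the $p$-new subspace all slopes equal $(k+l-2)/2>h$ \cite[Theorem 4.6.17]{Miyake}. So $g_y$ is $p$-old, and the eigenvalue equation forces
$$
g_y(q)=g_y^\circ(q)-p^l\beta(y)\,g_y^\circ(q^p)
$$
with $g_y^\circ$ of level $N$. The inner sum in (\ref{taylor}) is exactly $g_y^\circ$. Thus (\ref{taylor}) is a modular form of weight $k+l$ and level $N$.

Let $\mathcal I$ be the ideal of the zero section of $\cE$. In characteristic zero, taking invariant derivatives at the origin identifies $\co_\cE/\mathcal I^L$ with $\bigoplus_{l<L}\uom^l$. So for every $L$ the series $\widehat F$ is the expansion of a section of $(\co_\cE/\mathcal I^L)\otimes\uom^k$ over $Y_F$. The expansion is integral, so this section is defined over $Y_\co$ by the $q$-expansion principle. Letting $L$ grow and restricting to $\cE[p^n]$, we obtain
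$$
\widehat F\in\widehat B\otimes\uom^k\otimes\co .
$$

Choose $a\ge0$ such that $p^aF_r$ is integral. By Lemma \ref{injective}, $p^aF_r$ and $p^a\widehat F$ have the same image in $\widehat B\otimes\uom^k\otimes\Zpb$.

Let $z$ be a supersingular closed point of $Y$. The only point of $\cE[p^n]$ above $z$ lies on the zero section, so $B\to B\otimes\widehat\co_{Y,z}$ factors through $\widehat B$. Hence the reduction of $p^aF_r$ modulo $p^a$ vanishes in the completed stalk at $z$ of the vector bundle $\cB_n\otimes\uom^k$. The scheme $X\otimes\Z/p^a$ is irreducible and has no embedded points, so this reduction vanishes identically. Therefore $F_r$ is integral.

Now take the coefficient of $Qt$ in $F_r^{(b)}$. By Lemma \ref{coefficients},
$$
\int_{1+p^n\Z_p}z^{k-2}\,d\nu_{r\alpha^{-b}}\in\co
$$
for all $r\in\mathfrak a$ and all $n\ge\max(b,2)$. Multiplying $r$ by a value of $\kappa$ translates the measure. It follows that $\nu_{r\alpha^{-b}}$ is $\co$-valued, which means that
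$$
\Tr_{R/\Lambda}(r\alpha^{-b})\in\Lambda\qquad(r\in\mathfrak a,\ b\ge0).
$$
So all powers of $\alpha^{-1}$ lie in the dual of $\mathfrak a$ under the trace form, which is a finitely generated $\Lambda$-module. Hence $\alpha^{-1}$ is integral over $\Lambda$ and lies in $R$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ss:end}

We use the cuspidal eigencurve of tame level $N$ over $F$, formed with all Hecke operators \cite{CM,BuzEig}. It is finite over the spectral curve of $U_p$. The Hecke operators are analytic functions on it bounded by one, and $U_p$ vanishes nowhere. We quote two theorems.
\begin{enumerate}
\item (Coleman \cite{Col1,Col2}.) A point of integral weight $k$ and slope less than $k-1$ is a classical cusp form.
\item (Hattori--Newton \cite{HN}.) An irreducible component of finite degree over weight space is finite over weight space.
\end{enumerate}
Statement (b) depends only on the image of the component in the spectral curve, so the choice of tame Hecke operators does not affect it.

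\begin{proof}[Proof of Theorem \ref{main}]
Assume $\delta>\mu$. Then there are infinitely many modular points. A nonzero element of $\cK$ vanishes at only finitely many points, so the $A_m$ satisfy the Hecke relations identically. The forms $g_y$ of Theorem \ref{vertical} are therefore normalized eigenforms.

They give infinitely many points of the eigencurve, all of slope less than one and all lying over one closed disc in weight space. Such points lie in a single affinoid. Hence infinitely many of them, say $y_1,y_2,\dots$, lie on one irreducible component $\cC$, which we give its reduced structure. An analytic function on $\cC$ that vanishes at all the $y_i$ is zero.

Let $P\in\Lambda[T]$ be a nonzero polynomial with $P(\alpha)=0$. Then $P(U_p)$ vanishes at the $y_i$, hence on $\cC$. Thus the image of $\cC$ in the spectral curve has finite degree over weight space, and so does $\cC$. By (b), $\cC$ is finite over the open disc attached to $\Lambda$. It is also flat, being torsion free over a smooth curve.

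Let $\mathcal H$ be the polynomial ring over $\Lambda$ in the symbols $T_m$, and define $\lambda:\mathcal H\to\cK$ by $T_m\mapsto A_m$. For $T\in\mathcal H$, let $P_T$ be the characteristic polynomial of $T$ on $\cC$. Its coefficients are analytic functions on the open disc bounded by one, so they lie in $\Lambda$. The element $P_T(\lambda(T))$ of $\cK$ vanishes at all the $y_i$, and hence
\begin{equation}\label{charpoly}
P_T(\lambda(T))=0\qquad(T\in\mathcal H).
\end{equation}

Taking $T=T_p$, which acts as $U_p$, shows that $\alpha\in R$. The constant term of $P_{T_p}$ has no zero in the open disc, so it is a unit times a power of $\varpi$. Hence $\alpha$ divides some $p^h$ in $R$.

Let $y$ be any point of $R$. By (\ref{charpoly}), each $T\in\mathcal H$ takes the value $\lambda(T)(y)$ at one of the finitely many points of $\cC$ having the same weight as $y$. The $F$-vector space $\mathcal H[1/p]$ is not a finite union of proper subspaces, so a single point of $\cC$ works for all $T$. By (a), $g_y$ is then a classical cusp form whenever $y$ is arithmetic of weight greater than $h+1$.

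Theorem \ref{bounded} now shows that $\alpha\in R^\times$. Every modular point therefore gives an ordinary eigenform. So any relation among the generators of $\hecke^\ord$ holds at infinitely many points of $R$, and hence holds in $R$. This yields the homomorphism $\hecke^\ord\to R$ and proves (a).

For (b), note that the twin satisfies Hypothesis (S), has the same $\delta$, and has mean slope $1-\mu$. If $\delta>1/2$ then $\delta>\min(\mu,1-\mu)$, so (a) applies to one of the two systems.
\end{proof}

\begin{Lem}\label{automatic}
If $\delta_s=1$ for infinitely many $s$, then Hypothesis (S) holds.
\end{Lem}

\begin{proof}
At a modular point $x$, the algebraic integer $\alpha(x)$ satisfies $\alpha(x)\overline{\alpha(x)}=p$ \cite[Theorem 4.6.17]{Miyake}. So both $\alpha(x)$ and $p/\alpha(x)$ are integral.

Let $c\in\mathrm{Frac}(\Lambda)$ be a nonzero coefficient of the characteristic polynomial of $\alpha$ or of $p/\alpha$. By assumption, $c$ takes an integral value under $[\gamma]\mapsto\zeta$ for roots of unity $\zeta$ of unbounded order. By Weierstrass preparation, the valuations of these values tend to the valuation of $c$ at $\varpi\Lambda$. Hence $\alpha$ and $p/\alpha$ are integral over the localization of $\Lambda$ at $\varpi\Lambda$.
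\end{proof}

\begin{proof}[Proof of Corollary \ref{converse}]
The discriminant of $R/\Lambda$ has only finitely many zeros, so $\delta_s=1$ for all large $s$. Apply Lemma \ref{automatic} and Theorem \ref{main}(b).
\end{proof}

\begin{Rem}
Suppose that $\chi$ is trivial and that the residual and Heegner hypotheses of \cite{How} hold. Under the assumptions of Theorem \ref{main}(b), the newforms $g_x$ or their twists by $\psi_x^{-1}$ are weight two members of a Hida family. Their Heegner points are therefore among those already interpolated by Howard's classes.
\end{Rem}

\begin{Ques}
Does Corollary \ref{converse} remain true if only the coefficients $A_m$ with $p\nmid m$ are assumed to interpolate? The proof of Lemma \ref{integral} uses the interpolation of $U_p$ in an essential way. For the same reason the method does not apply to forms that are supercuspidal at $p$.
\end{Ques}

\end{document}
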